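\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HG}{H^1_\Gamma}
\newcommand{\LG}{\mathrm{Lip}_\Gamma}
\newcommand{\Oh}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal exponents in drift--diffusion systems for memristors]{Drift--diffusion systems for memristors:\\ the optimal range of diffusion exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drift--diffusion--Poisson systems with power-law diffusion are studied for any number of charged species, in Lipschitz domains of any dimension, under mixed boundary conditions. Global weak solutions are constructed for all positive exponents of the species with Ohmic contacts (electrons, holes) and all exponents $\alpha\ge1$ of the confined species (oxygen vacancies). No elliptic regularity is assumed. The remaining condition is optimal: for every $0<\alpha<1$, there is a three-dimensional problem for one confined species, with smooth initial datum, that has no global weak solution satisfying the free energy inequality. In three dimensions, the natural $H^1$ estimate is shown to hold up to the contacts for all exponents $\alpha\ge 6/5$, and to fail for some data of finite energy if $1\le\alpha<6/5$.
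\end{abstract}

\keywords{Drift--diffusion equations, degenerate diffusion, fast diffusion, global existence, nonexistence, critical exponents, memristors.}

\maketitle

\section{Introduction}

In an oxide-based memristor, charge is carried by electrons, holes, and oxygen vacancies. The first two species are exchanged with the electrodes. The vacancies stay in the oxide, and their distribution stores the state of the device. Depending on the density regime, a species $u$ diffuses with the flux $\na u^\alpha$, where $\alpha=1$ corresponds to low and $\alpha=5/3$ to high densities. We ask for which exponents the resulting drift--diffusion system can be solved globally in time.

For two species, nonlinear diffusion was treated in \cite{Jue94,KMX,Wu08}. For more species and linear diffusion, global weak solutions were obtained in \cite{BFPR14} under Robin conditions for the potential, and by Jourdana, J\"ungel, and Zamponi \cite{JJZ23} for the memristor model; see also \cite{JuNg26} for two dimensions and \cite{HJP} for Fermi--Dirac statistics with saturating vacancies. The work closest to ours is that of J\"ungel and Vetter \cite{JuVe}. They prove global existence in three dimensions if all exponents lie in $(6/5,2]$ and the mixed Poisson problem has $W^{1,3}(\Omega)$ regularity. The recent review \cite[Theorem 3]{Jue26} reports the same range. We remove the regularity hypothesis and the restriction on the dimension, and we extend the range of exponents as far as is possible for general data.

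\subsection{Model equations}

The densities $u_1,\ldots,u_N$ and the electric potential $V$ solve
\begin{align}
  \pa_t u_i &= \diver J_i, \quad J_i=\na u_i^{\alpha_i}+z_iu_i\na V, \label{1.u}\\
  -\lambda^2\Delta V &= \rho+f(x), \quad \rho=\sum_{i=1}^N z_iu_i
  \quad\mbox{in }\Omega,\ t>0, \label{1.V}
\end{align}
with exponents $\alpha_i>0$, charges $z_i\neq0$, Debye length $\lambda>0$, and doping profile $f$. Let $\Gamma\subset\pa\Omega$ be the union of the contacts. The species with index in a set $\Oh\subset\{1,\ldots,N\}$ are called {\em Ohmic}, and the other ones {\em confined}. We prescribe $u_i(0)=u_i^I$ and
\begin{equation}\label{1.bc}
\begin{aligned}
  & V=\bar V\mbox{ on }\Gamma, \quad \na V\cdot\nu=0\mbox{ on }\pa\Omega\setminus\Gamma, \\
  & u_i=\bar u_i\mbox{ on }\Gamma, \quad J_i\cdot\nu=0\mbox{ on }\pa\Omega\setminus\Gamma
  &&\mbox{for }i\in\Oh, \\
  & J_i\cdot\nu=0\mbox{ on }\pa\Omega &&\mbox{for }i\notin\Oh.
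\end{aligned}
\end{equation}
The memristor model of \cite{JuVe} is the case $u=(n,p,D)$, $z=(-1,1,1)$, $\Oh=\{1,2\}$. By the {\em vacancy model} we mean the case $N=1$, $\Oh=\emptyset$, $z_1=\lambda=1$, $f=0$, which corresponds to $n=p=0$.

\subsection{Mathematical difficulty}

Define $h_i\ge0$ by $h_i''(s)=\alpha_is^{\alpha_i-2}$ and $h_i(1)=h_i'(1)=0$. Set $\bar\mu_i=h_i'(\bar u_i)+z_i\bar V$ for $i\in\Oh$ and $\bar\mu_i=0$ otherwise. The free energy
$$
  H=\sum_i\int_\Omega\big(h_i(u_i)+(z_i\bar V-\bar\mu_i)u_i\big)
  +\frac{\lambda^2}{2}\int_\Omega|\na W|^2, \quad W:=V-\bar V,
$$
formally satisfies
\begin{equation}\label{1.ei}
  H(t)+\sum_i\int_0^t\int_\Omega\frac{|J_i|^2}{u_i}
  \le H(0)+\sum_{i\in\Oh}\int_0^t\int_\Omega J_i\cdot\na\bar\mu_i.
\end{equation}
(We omit the Lebesgue measure in integrals and set $0/0=0$.) This inequality controls the flux $J_i$, but not its diffusion and drift parts separately. They cannot be separated by an integration by parts, since the confined densities are unknown on $\Gamma$. In \cite{JuVe}, the drift is estimated as a perturbation of the diffusion, which requires $\alpha_i>6/5$. We shall see that the resulting gradient bound is false below $6/5$ for data of finite energy. If $\alpha_i<1$, there is a second problem: $h_i$ grows only linearly, and the energy does not prevent the concentration of mass.

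\subsection{Key ideas}

As in \cite{JJZ23}, we estimate the flux globally and its two parts locally. The local estimate in that work comes from expanding the square $|J_i|^2/u_i$ and relies on linear diffusion. We use instead the Boltzmann entropy for all species, whatever their exponents, with a weight given by $\delta(x)=\operatorname{dist}(x,\Gamma)$. Formally, up to terms controlled by the energy,
$$
  \frac{\dd}{\dd t}\sum_i\int_\Omega\delta^4u_i\log u_i
  +c\int_\Omega\delta^4\Big(\rho^2+\sum_i|\na u_i^{\alpha_i/2}|^2\Big)
  \le C\int_\Omega\delta^3\Big|\sum_iJ_i\log u_i\Big|.
$$
The drift contributes the coefficient $\sum_iz_iu_i\log u_i$ to the right-hand side. For small exponents, its single terms are too large by a logarithm. However, if $u_j$ is the largest density at a given point, then
\begin{equation}\label{1.cancel}
  \sum_iz_iu_i\log u_i=\rho\log u_j+O(u_j),
\end{equation}
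and the first term is absorbed by $\rho^2$.

Thus mass can concentrate only on $\Gamma$. This does no harm for an Ohmic species, whose test functions vanish there, and the energy excludes it if $\alpha_i\ge1$. A confined species with $\alpha_i<1$ behaves differently. Image charges hold it in a thin layer along the contact, and an applied field sweeps this layer towards one point. We turn this picture into a proof by showing that every state of large mass and moderate energy dissipates at a rate larger than one, which cannot go on forever.

\subsection{Main results}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\Omega_T=\Omega\times(0,T)$, $a\wedge b=\min\{a,b\}$, and $a\vee b=\max\{a,b\}$. Let $\LG$ be the space of Lipschitz functions on $\overline\Omega$ that vanish on $\Gamma$, let $\HG$ be its closure in $H^1(\Omega)$, and set
$$
  \|g\|_*=\sup\Big\{\int_\Omega|g\phi|:\ \phi\in\HG,\ \|\na\phi\|_2\le1\Big\}.
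$$
Our hypotheses are as follows.
\begin{itemize}
\item[(H1)] Domain: $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain, and $\Gamma\subset\pa\Omega$ is closed and has positive surface measure.
\item[(H2)] Data: $f\in L^\infty(\Omega)$, $\bar V\in W^{1,\infty}(\Omega)$, and $\bar u_i\ge0$, $\bar u_i^{\alpha_i\wedge1}\in W^{1,\infty}(\Omega)$ for $i\in\Oh$.
\item[(H3)] Initial data: $u_i^I\ge0$, $(u_i^I)^{\alpha_i}+u_i^I\log(1+u_i^I)\in L^1(\Omega)$, and $\|u_i^I\|_*<\infty$.
\end{itemize}
All data admitted in \cite[Theorem 1]{JuVe} satisfy these conditions. We call $(u,V)$ a {\em weak solution} on $(0,T)$ if the following holds for every $i$.
\begin{itemize}
\item[(i)] $u_i\ge0$, $u_i+u_i^{\alpha_i}\in L^\infty(0,T;L^1(\Omega))$, $u_i^{\alpha_i}\in L^1(0,T;W^{1,1}_{\rm loc}(\Omega))$, and $W\in L^\infty(0,T;\HG)$.
\item[(ii)] $(u_i\wedge L)^{\alpha_i}\in L^2(0,T;H^1(\Omega))$ for all $L>0$. If $i\in\Oh$ and $L\ge\|\bar u_i\|_\infty$, then $(u_i\wedge L)^{\alpha_i}-\bar u_i^{\alpha_i}\in L^2(0,T;\HG)$.
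\item[(iii)] The flux in \eqref{1.u} satisfies $|J_i|^2/(1+u_i)\in L^1(\Omega_T)$; hence $J_i\in L^2(0,T;L^1(\Omega))$.
\item[(iv)] For a.e.\ $t$, all $\psi\in\LG$, and all Lipschitz functions $\phi$ (with $\phi\in\LG$ if $i\in\Oh$),
$$
  \int_\Omega(u_i(t)-u_i^I)\phi=-\int_0^t\int_\Omega J_i\cdot\na\phi, \quad
  \lambda^2\int_\Omega\na V(t)\cdot\na\psi=\int_\Omega(\rho(t)+f)\psi.
$$
\end{itemize}
Inequality \eqref{1.ei} makes sense under the additional condition
\begin{equation}\label{1.QF}
  h_i'(\bar u_i)\in W^{1,\infty}(\Omega)\quad\mbox{for }i\in\Oh,
\end{equation}
which also enters the energy estimate of \cite{JuVe}. It holds if $\inf\bar u_i>0$ and is void for the vacancy model. A weak solution satisfying \eqref{1.ei} for a.e.\ $t$ is called {\em dissipative}.

\begin{theorem}[Global existence]\label{thm.ex}
Let (H1)--(H3) hold, let $T>0$, and assume that
$$
  \alpha_i>0\quad\mbox{for }i\in\Oh, \qquad \alpha_i\ge1\quad\mbox{for }i\notin\Oh.
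$$
Then \eqref{1.u}--\eqref{1.bc} has a weak solution on $(0,T)$, and
$$
  \delta^2\rho\in L^2(\Omega_T), \quad
  \delta^2(u_i\vee1)^{\alpha_i/2}\in L^2(0,T;H^1(\Omega)), \quad
  \delta^2\na u_i^{\alpha_i},\ \delta^2u_i\na V\in L^2(0,T;L^1(\Omega)).
$$
If $\alpha_i\ge1$ for all $i$ and \eqref{1.QF} holds, this solution is dissipative.
\end{theorem}

For the memristor model, the theorem covers all $\alpha_n,\alpha_p>0$ and $\alpha_D\ge1$. This includes the combination $\alpha_n=\alpha_p=5/3$, $\alpha_D=1$, for which \cite{JuVe} only outlines possible approaches. The next result determines when the weight $\delta^2$ can be dropped and the gradient bound of \cite{JuVe} is recovered.

\begin{theorem}[Regularity up to the contacts]\label{thm.regul}
Let $d=3$.
\begin{itemize}
\item[(a)] If $\alpha_i\ge6/5$ for all $i$, the solution of Theorem \ref{thm.ex} satisfies
$$
  \sqrt{u_i}\na V\in L^2(\Omega_T), \quad
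  \na u_i^{\alpha_i},\ u_i\na V\in L^2(0,T;L^{2\alpha_i/(\alpha_i+1)}(\Omega)).
$$
Under condition \eqref{1.QF}, also $u_i^{\alpha_i-1/2}\in L^2(0,T;H^1(\Omega))$.
\item[(b)] Let $1\le\alpha<6/5$ and consider the vacancy model with $\Omega=(0,1)^3$, $\Gamma=\pa\Omega$, $\bar V=0$. There is an initial datum satisfying (H3) such that $u^{\alpha-1/2}\notin L^2(0,T;H^1(\Omega))$ for every $T>0$ and every weak solution on $(0,T)$.
\end{itemize}
\end{theorem}

Part (a) needs neither elliptic regularity nor an upper bound on the exponents, and it contains the value $6/5$, at which the energy is scale invariant. No smallness is required at this endpoint. We use the repulsive sign of the interaction to show that little energy is stored above a level determined by the dissipation.

Finally, the condition on the confined species cannot be weakened.

\begin{theorem}[Nonexistence]\label{thm.non}
Let $0<\alpha<1$. There exist a box $\Omega\subset\R^3$, a contact $\Gamma$ satisfying (H1), data $\bar V\in C^\infty(\overline\Omega)$ and $0\le u^I\in C_c^\infty(\Omega)$, and a time $T^*<\infty$ such that the vacancy model has no dissipative weak solution on $(0,T)$ for any $T>T^*$.
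\end{theorem}

Consequently, the three-dimensional vacancy model has dissipative weak solutions for all $T$ and all data satisfying (H1)--(H3) {\em if and only if} $\alpha\ge1$. Concentration caused by fast diffusion in a confining potential is known for aggregation--diffusion equations \cite{CFG,CGV}. In our setting, the self-consistent field makes every exponent below one problematic.

\begin{remark}\rm
We indicate what the counterexamples leave open. The datum in Theorem \ref{thm.regul}(b) is not in $L^2(\Omega)$, and we do not decide whether such data could give more regularity if they were bounded. In Theorem \ref{thm.non}, we take $\Gamma=\pa\Omega$ for $\alpha<2/3$, but a contact with two cusps for $\alpha\ge2/3$. Under additional assumptions on $\Gamma$, some exponents below one may be admissible. Uniqueness and boundedness are not addressed.
\qed\end{remark}

Theorems \ref{thm.ex}, \ref{thm.regul}, and \ref{thm.non} are proved in Sections \ref{sec.ex}, \ref{sec.regul}, and \ref{sec.non}, respectively. We use the following standard facts. The Poincar\'e inequality holds in $\HG$. If $g\in H^1(\Omega)$ and $0\le g\le w$ for some $w\in\HG$, then $g\in\HG$. If $\|g\|_*<\infty$, there is a unique $Gg\in\HG$ with $\int_\Omega\na Gg\cdot\na\phi=\int_\Omega g\phi$ for all $\phi\in\HG$; for $g\ge0$, we have $Gg\ge0$ and $\|\na Gg\|_2=\|g\|_*$. If $d=3$, $q>3/2$, and $U\in\HG$ satisfies $\int_\Omega\na U\cdot\na\phi=\int_\Omega(g\phi+\mathbf{g}\cdot\na\phi)$ for all $\phi\in\HG$, then
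\begin{equation}\label{1.stamp}
  \|U\|_\infty\le C(\|g\|_q+\|\mathbf{g}\|_\infty).
\end{equation}
This is Stampacchia's estimate \cite{Sta65}, whose proof needs only the Sobolev inequality in $\HG$.

\section{Existence of solutions}\label{sec.ex}

We solve a truncated problem, derive a global and a weighted estimate, and remove the truncation. Set $\bar u_i=0$ for $i\notin\Oh$, let $K=2+\max_i\|\bar u_i\|_\infty$, and let $k\ge2K$. The constants $c,C>0$ do not depend on $k$. We drop the index $i$ when only one species is involved, and we display the index $k$ only in Section \ref{sec.limit}.

\subsection{Truncated system}

The following cutoffs are a variant of those in \cite{JJZ23,JuVe}:
\begin{align*}
  & T_k(s)=(s\vee k^{-1})\wedge k, \quad m(s)=s^+\wedge k, \\
  & a_i(s)=\alpha_iT_k(s)^{\alpha_i-2}+\frac1k, \quad P_i(s)=\int_0^sT_k(r)a_i(r)\dd r.
\end{align*}
Note that $P_i(s)\to s^{\alpha_i}$ locally uniformly on $[0,\infty)$ as $k\to\infty$. With $m_i=m(u_i)$, we consider
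\begin{equation}\label{2.u}
  \pa_tu_i=\diver J_i, \quad J_i=\na P_i(u_i)+z_im_i\na V, \quad u_i(0)=u_i^I\wedge k,
\end{equation}
together with \eqref{1.V}--\eqref{1.bc}. Let $X_i=\HG$ for $i\in\Oh$ and $X_i=H^1(\Omega)$ otherwise.

\begin{lemma}
The truncated problem has a weak solution with $u_i\ge0$, $u_i-\bar u_i\in L^2(0,T;X_i)$, and $\pa_tu_i\in L^2(0,T;X_i')$.
\end{lemma}

\begin{proof}
Given $v\in L^2(\Omega_T)^N$, let $V$ be the potential generated by $v$ and solve the linear, uniformly parabolic problems $\pa_tu_i=\diver(P_i'(v_i)\na u_i+z_im(v_i)\na V)$. Testing with $u_i-\bar u_i$ gives
$$
  \|u(t)\|_2^2+\int_0^t\|\na u\|_2^2\le C_k\Big(1+\int_0^t\|v\|_2^2\Big).
$$
Hence $v\mapsto u$ maps the closed convex set $\{v:\|v(t)\|_2^2\le C_ke^{C_kt}\mbox{ a.e.}\}$ into itself. The image is relatively compact by the Aubin--Lions lemma. The map is continuous, since the coefficients are bounded continuous functions of $v$ and the linear problems are uniquely solvable. Schauder's theorem provides a fixed point. It is nonnegative, as we see by testing with $u_i\wedge0$ and using $m(s)=0$ for $s\le0$.
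\end{proof}

In this class, the chain rule in time holds for Lipschitz functions of $u_i$, and the Poisson equation implies that
\begin{equation}\label{2.W}
  \frac{\lambda^2}{2}\frac{\dd}{\dd t}\|\na W\|_2^2=\sum_iz_i\langle\pa_tu_i,W\rangle.
\end{equation}

\subsection{Auxiliary functions}

The substitutes for $\log^+s$ and $\sqrt\alpha(s\vee1)^{\alpha/2}$ are
$$
  \ell(s)=\int_1^{s\vee1}\frac{\dd r}{m(r)}, \quad y(s)=(s\vee1)\sqrt{a(s\vee1)}.
$$
We denote their values at $u_i$ by $\ell_i$ and $y_i$, and we fix $\gamma=1/(d+1)$.

\begin{lemma}\label{lem.aux}
For $s\ge1$, we have
$$
  a(s)\ge\alpha s^{(\alpha\wedge2)-2}, \quad |sa'(s)|\le Ca(s), \quad
  |y'|\le C\sqrt a, \quad (m\ell)^2a\le Cy^{2+\gamma}.
$$
Moreover, $m(s)a(s)\ge1$ for $s\ge k$.
\end{lemma}

\begin{proof}
The first two bounds and the last statement are read off from the definition of $a$, and the second bound implies the third. For the fourth one, observe that $m\ell\le s(1+\log s)$. Thus $(m\ell)^2a\le y^2(1+\log s)^2$, while $y^2\ge\alpha s^{\alpha\wedge2}$.
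\end{proof}

\subsection{Uniform estimates}

The two lemmas in this subsection hold for all $\alpha_i>0$. Set
$$
  F^2=\sum_i\frac{|J_i|^2}{1+m_i}.
$$
We modify the free energy at low densities, so that \eqref{1.QF} is not needed.

\begin{lemma}[Global estimate]\label{lem.glob}
It holds that
$$
  \sup_{0<t<T}\Big(\|V\|_{H^1(\Omega)}+\sum_i\big(\|u_i\|_1+\|y_i\|_2\big)\Big)
  +\|F\|_{L^2(\Omega_T)}\le C.
$$
If $\alpha_i\ge1$, then also $\sup_t\|u_i\log^+u_i\|_1\le C$.
\end{lemma}

\begin{proof}
For each species, define
$$
  g(s)=P(s\wedge K)+\int_K^{s\vee K}a(r)\dd r, \quad
  \Phi(s,x)=\int_0^s\big(g(r)-g(\bar u(x))\big)\dd r.
$$
By (H2), $g(\bar u)=P(\bar u)$ is bounded in $W^{1,\infty}(\Omega)$. Since $P(K)-P(\bar u)\ge K^\alpha-(K-1)^\alpha$, we have
\begin{equation}\label{2.Phi}
  \Phi(s,x)\ge cs-C+\int_K^{s\vee K}(s-r)a(r)\dd r\ge c\big(s+y(s)^2\big)-C.
\end{equation}
The last step uses $a(r)\ge ca(s)$ for $K\le s/2\le r\le s$, which follows from Lemma \ref{lem.aux}.

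We test \eqref{2.u} with $\phi=g(u)-g(\bar u)+zW$. Up to the bounded term $-\na(g(\bar u)+z\bar V)$, its gradient equals $J/m$ on $\{u>K\}$ and $J+z(1-m)\na V$ on $\{u\le K\}$. By Young's inequality,
$$
  J\cdot\na\phi\ge\frac{|J|^2}{2(1+m)}-C(1+u+|\na V|^2).
$$
Summing over the species and using \eqref{2.W}, we find that
$$
  \frac{\dd}{\dd t}\int_\Omega\Big(\sum_i\Phi_i(u_i,x)+\frac{\lambda^2}{2}|\na W|^2\Big)
  +\frac12\|F\|_2^2\le C\int_\Omega\Big(1+\sum_iu_i+|\na W|^2\Big).
$$
The functional is bounded at $t=0$ by (H3), because $\Phi(s,x)\le C(1+s^\alpha+s\log(1+s))$ for $0\le s\le k$ and $\|u^I\wedge k\|_*\le\|u^I\|_*$. Gronwall's lemma and \eqref{2.Phi} yield the first claim. If $\alpha\ge1$, then $a(r)\ge1/r$ for $r\ge1$, and the integral in \eqref{2.Phi} is at least $s\log^+s-Cs$.
\end{proof}

The next estimate is the main step of the existence proof.

\begin{lemma}[Weighted entropy estimate]\label{lem.loc}
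For every $i$,
$$
  \sup_{0<t<T}\|\delta^4u_i\log^+u_i\|_1+\|\delta^2y_i\|_{L^2(0,T;H^1(\Omega))}
  +\|\delta^2\rho\|_{L^2(\Omega_T)}\le C.
$$
\end{lemma}

\begin{proof}
Let $\mathcal{L}(s)=\int_0^s\ell(r)\dd r$, $I_i=a_i(u_i)|\na u_i|^21_{\{u_i>1\}}$, and $\widetilde\rho=\sum_iz_i(u_i-1)^+$. The function $\delta^4\ell_i$ is an admissible test function for both types of species. It gives
\begin{equation}\label{2.ent}
  \frac{\dd}{\dd t}\sum_i\int_\Omega\delta^4\mathcal{L}(u_i)+\sum_i\int_\Omega\delta^4I_i
  +\int_\Omega\delta^4\na V\cdot\na\widetilde\rho
  =-4\int_\Omega\delta^3\na\delta\cdot\sum_i\ell_iJ_i.
\end{equation}
We test the Poisson equation with $\delta^4\widetilde\rho$. As $|\rho-\widetilde\rho|\le C$ and $\|\na V\|_2\le C$,
\begin{equation}\label{2.rho}
  \int_\Omega\delta^4\na V\cdot\na\widetilde\rho
  =\frac{1}{\lambda^2}\int_\Omega\delta^4\widetilde\rho(\rho+f)
  -4\int_\Omega\delta^3\widetilde\rho\,\na\delta\cdot\na V
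  \ge c_0\int_\Omega\delta^4\rho^2-C
\end{equation}
with $c_0=1/(2\lambda^2)$.

The right-hand side of \eqref{2.ent} is estimated pointwise. Let $u_j=\max_iu_i$ at the point under consideration. We may assume that $u_j>1$, since otherwise all $\ell_i$ vanish. Set $Z=\sum_iz_im_i\ell_i$, so that $|Z|\le Cm_j\ell_j$. We eliminate the field by means of the $j$th flux:
$$
  \sum_i\ell_iJ_i=\sum_i\ell_i\na P_i(u_i)+\frac{Z}{z_jm_j}\big(J_j-\na P_j(u_j)\big).
$$
Lemma \ref{lem.aux} shows that $\ell_i^2|\na P_i(u_i)|^2=(m_i\ell_i)^2a_i(u_i)I_i\le Cy_i^{2+\gamma}I_i$. Therefore,
$$
  4\delta^3\Big|\sum_i\ell_iJ_i\Big|\le\frac12\sum_i\delta^4I_i+C\sum_i\delta^2y_i^{2+\gamma}
  +CF^2+\delta^4\frac{Z^2}{m_j}.
$$
If $u_j>k$, then $m_ja_j(u_j)\ge1$ and hence $Z^2/m_j\le Cm_j\ell_j^2\le Cy_j^{2+\gamma}$. If $u_j\le k$, we use the cancellation \eqref{1.cancel}. Indeed,
$$
  |Z-\rho\log u_j|\le C\sum_iu_i\log\frac{u_j}{u_i\vee1}\le Cu_j.
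$$
Since $(\log s)^2/s\to0$ as $s\to\infty$ and $|\rho|\le Cu_j$, it follows that $Z^2/m_j\le(c_0/2)\rho^2+Cu_j$.

It remains to bound the terms with $y_i^{2+\gamma}$. We have $H^1(\Omega)\hookrightarrow L^q(\Omega)$ for $q=2/(1-\gamma)$. H\"older's inequality and Lemmas \ref{lem.aux} and \ref{lem.glob} give
$$
  \int_\Omega\delta^2y_i^{2+\gamma}\le\|\delta^2y_i\|_q\|y_i\|_2^{1+\gamma}
  \le C\|\delta^2y_i\|_{H^1(\Omega)}\le C+C\Big(\int_\Omega\delta^4I_i\Big)^{1/2}.
$$
Inserting these bounds and \eqref{2.rho} into \eqref{2.ent}, we arrive at
$$
  \frac{\dd}{\dd t}\sum_i\int_\Omega\delta^4\mathcal{L}(u_i)
  +\int_\Omega\delta^4\Big(\frac14\sum_iI_i+\frac{c_0}{2}\rho^2\Big)\le C(1+\|F\|_2^2).
$$
We integrate in time and note that $\mathcal{L}(s)\ge s\log^+s-s$ for all $s\ge0$ and $\mathcal{L}(s)\le s\log^+s$ for $s\le k$.
\end{proof}

\subsection{Limit $k\to\infty$}\label{sec.limit}

We now prove Theorem \ref{thm.ex}. The solution of the truncated problem is denoted by $(u^k,V^k)$, and subsequences are not relabeled.

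{\em Step 1: Compactness.} Fix a species. By Lemma \ref{lem.glob}, $J^k$ is bounded in $L^2(0,T;L^1(\Omega))$, and for each $L>0$,
\begin{equation}\label{2.trunc}
  \na P^k(u^k\wedge L)=1_{\{u^k<L\}}(J^k-zm^k\na V^k)\quad\mbox{is bounded in }L^2(\Omega_T).
\end{equation}
Moreover, $P^k(u^k\wedge L)-(u^k\wedge L)^\alpha\to0$ uniformly. By Lemma \ref{lem.loc}, $(u^k-L)^+\to0$ in $L^1(Q_\eps)$ as $L\to\infty$, uniformly in $k$, where $Q_\eps=\{\delta>\eps\}\times(0,T)$. As $s\mapsto s^{1/\alpha}$ is uniformly continuous on bounded intervals, these facts imply that
$$
  \lim_{\xi\to0}\limsup_{k\to\infty}\|u^k(\cdot+\xi,\cdot)-u^k\|_{L^1(\Omega'\times(0,T))}=0
  \quad\mbox{for }\Omega'\Subset\Omega.
$$
On the other hand, \eqref{2.u} shows that the convolution of $u^k$ with a fixed spatial mollifier of small support is bounded in $W^{1,1}(\Omega'\times(0,T))$. Hence $(u^k)$ is relatively compact in $L^1(\Omega'\times(0,T))$, and a subsequence converges a.e.\ in $\Omega_T$ to some $u\ge0$. Vitali's theorem and the $L\log L$ bounds give
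\begin{equation}\label{2.conv}
  u^k\to u\quad\mbox{in }L^1(Q_\eps)\mbox{ for all }\eps>0,
  \quad\mbox{and in }L^1(\Omega_T)\mbox{ if }\alpha\ge1.
\end{equation}
We may assume that $V^k\rightharpoonup V$ weakly* in $L^\infty(0,T;H^1(\Omega))$. Since $y^k\to\sqrt\alpha(u\vee1)^{\alpha/2}$ a.e., the uniform bounds and \eqref{2.trunc} yield properties (i) and (ii) of a weak solution, together with the stated bounds for $\delta^2\rho$, $\delta^2(u\vee1)^{\alpha/2}$, and $\delta^2\na u^\alpha$. For the last one, write $u^\alpha=(u\vee1)^\alpha+(u\wedge1)^\alpha-1$.

{\em Step 2: Identification of the flux.} Let $\Xi$ be a weak $L^2(\Omega_T)$ limit of $J^k/\sqrt{1+m^k}$, and set $J=\sqrt{1+u}\,\Xi$. Then $J^k\rightharpoonup J$ weakly in $L^1$ on each of the sets in \eqref{2.conv}. For $B\in C^1(\R)$ with compactly supported derivative,
$$
  B'(P^k(u^k))J^k=\na B(P^k(u^k))+zB'(P^k(u^k))m^k\na V^k.
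$$
The products of $B'(P^k(u^k))$ with $\sqrt{1+m^k}$ and with $m^k$ are uniformly bounded and converge a.e. Thus $B'(u^\alpha)J=B'(u^\alpha)(\na u^\alpha+zu\na V)$. As $B$ is arbitrary, $J=\na u^\alpha+zu\na V$ a.e. This proves (iii) and the bound for $\delta^2u\na V$.

By \eqref{2.conv}, we can pass to the limit in the equations of the confined species with any Lipschitz test function. This is where we need $\alpha_i\ge1$. In the other equations, including the Poisson equation, we can do so for test functions vanishing near $\Gamma$. A general $\phi\in\LG$ is approximated by $\operatorname{sign}(\phi)(|\phi|-\eps)^+$, whose gradients converge boundedly a.e. Since $u_i$ and $J_i$ are integrable on $\Omega_T$, property (iv) follows.

{\em Step 3: Free energy inequality.} Let all $\alpha_i\ge1$ and let \eqref{1.QF} hold. Define $h_k$ by $h_k''=a$ and $h_k(1)=h_k'(1)=0$, and let $\bar\mu^k$ and $H_k$ be defined with $h_k$ in place of $h$. Then $h_k\to h$ locally uniformly on $[0,\infty)$, and $\na\bar\mu^k\to\na\bar\mu$ boundedly a.e. With $T^k=T_k(u^k)$, we have
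$$
  \na\big(h_k'(u^k)+zV^k\big)=\frac{J^k+z(T^k-m^k)\na V^k}{T^k}, \quad
  \frac{(T^k-m^k)^2}{T^k}\le\frac1k.
$$
The test function $h_k'(u^k)+zV^k-\bar\mu^k$ therefore leads to
$$
  H_k(t)+(1-k^{-1/2})\sum_i\int_0^t\int_\Omega\frac{|J_i^k|^2}{T_i^k}
  \le H_k(0)+\sum_{i\in\Oh}\int_0^t\int_\Omega J_i^k\cdot\na\bar\mu_i^k+Ck^{-1/2}.
$$
The functions $G(u_i^I\wedge k)$ converge to $Gu_i^I$ weakly in $\HG$, and the norms of their gradients do not exceed that of the limit. So they converge strongly, and dominated convergence gives $H_k(0)\to H(0)$. The integral on the right converges by Step 2. For a.e.\ $t$, we may assume that $u_i^k(t)\to u_i(t)$ in $L^1(\Omega)$, and consequently $V^k(t)\rightharpoonup V(t)$ in $H^1(\Omega)$. Finally, any weak $L^2(\Omega_T)$ limit $\Xi'$ of $J^k/\sqrt{T^k}$ satisfies $J=\sqrt u\,\Xi'$. Inequality \eqref{1.ei} follows by lower semicontinuity, and Theorem \ref{thm.ex} is proved.

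\section{Regularity of solutions}\label{sec.regul}

This section contains the proof of Theorem \ref{thm.regul}. Let $d=3$.

\subsection{Exponents $\alpha_i\ge6/5$}

We work with the truncated solution at a fixed time at which all $u_i\in H^1(\Omega)$. Then $V$ is bounded by \eqref{1.stamp}. Set $S=\max\{1,u_1,\ldots,u_N\}$, $s=S\wedge k$, and
$$
  A=\int_\Omega s|\na V|^2, \quad Y=\int_\Omega S^{11/5}, \quad \mathcal{F}=1+\|F\|_2^2.
$$
These quantities are finite, and our aim is the bound $A\le C\mathcal{F}$. Lemmas \ref{lem.aux} and \ref{lem.glob} give $\|S\|_{6/5}+\|V\|_6\le C$. Since $|\na P_i(u_i)|\ge m_i^{1/5}|\na u_i|$ on $\{u_i>1\}$, we have
\begin{equation}\label{3.S}
  s^{-3/10}|\na S|\le C(F+\sqrt s|\na V|), \quad\mbox{and hence}\quad
  \|S^{7/10}\|_6^2\le C(\mathcal{F}+A).
\end{equation}
The first lemma replaces the elliptic regularity hypothesis of \cite{JuVe}.

\begin{lemma}\label{lem.A}
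It holds that $A\le C(\mathcal{F}+Y)$.
\end{lemma}

\begin{proof}
Let $A_0=\int_\Omega|W|^5(|\na W|^2+|\na V|^2)$. Testing the Poisson equation with $|W|^5W$ gives $A_0\le C+C\int_\Omega S|W|^6$. By the H\"older and Sobolev inequalities,
$$
  \int_\Omega|W|^{11}\le\|W\|_6^4\,\big\||W|^{7/2}\big\|_6^2\le CA_0.
$$
As $S|W|^6\le\eps|W|^{11}+C_\eps S^{11/5}$, we infer that $A_0+\int_\Omega|W|^{11}\le CY$. Next, we test with $sW$ and use \eqref{3.S}:
\begin{align*}
  A&\le C+C\int_\Omega S^2|W|+C\int_\Omega|W|s^{3/10}(F+\sqrt s|\na V|)|\na V| \\
  &\le\frac A4+C(\mathcal{F}+Y)+C\int_\Omega W^2s^{3/5}|\na V|^2.
\end{align*}
The inequality $W^2s^{3/5}\le\eps s+C_\eps|W|^5$ bounds the last term by $A/4+CA_0$.
\end{proof}

\begin{lemma}\label{lem.crit}
It holds that $A\le C\mathcal{F}$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be a large number, on which the constants below do not depend. Set $L=\Lambda\mathcal{F}$ and $\kappa_0=(\Lambda L)^{1/5}$. If $L>k$, then $A\le k\|\na V\|_2^2\le C\Lambda\mathcal{F}$. So let $L\le k$. For $\kappa\ge\kappa_0$, define
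$$
  e(\kappa)=\|\na(|V|-\kappa)^+\|_2, \quad \vartheta_i=\int_L^{u_i\vee L}a_i(r)\dd r, \quad
  \psi_i=(\vartheta_i+z_iV-|z_i|\kappa)^+.
$$
Because $a_i(r)\ge r^{-4/5}$ for $r\ge1$, we have $u_i\le C(L+\vartheta_i^5)$. On $\{u_i>L\}$, it holds that $|\na\psi_i|\le|J_i|/m_i\le CL^{-1/2}F$, and elsewhere $|\na\psi_i|\le C|\na(|V|-\kappa)^+|$. Moreover, $\psi_i$ vanishes outside $\{u_i>L\}\cup\{|V|>\kappa\}$, a set of measure at most $|\Omega|/2$ if $\Lambda$ is large. The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{3.psi}
  \|\psi_i\|_6\le C\big(\Lambda^{-1/2}+e(\kappa)\big).
\end{equation}

For large $\Lambda$, we have $\kappa_0>\|\bar V\|_\infty$, and we may test the Poisson equation with $\operatorname{sign}(V)(|V|-\kappa)^+$. The $i$th species gives a positive contribution only where $z_iV>|z_i|\kappa$, and there $\vartheta_i\le\psi_i$. Using $|\{|V|>\kappa\}|\le C\kappa^{-6}$ and \eqref{3.psi}, we obtain
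$$
  e(\kappa)\le CL|\{|V|>\kappa\}|^{5/6}+C\sum_i\|\psi_i\|_6^5
  \le C_1\big(\Lambda^{-1}+e(\kappa)^5\big)\quad\mbox{for all }\kappa\ge\kappa_0.
$$
If $\Lambda$ is large, this excludes the value $e(\kappa)=2C_1/\Lambda$. The function $e$ is continuous and tends to zero as $\kappa\to\infty$. Therefore $e(\kappa_0)\le2C_1/\Lambda$.

Now take $\kappa=\kappa_0$ and $\psi=\sum_i\psi_i+(|V|-\kappa_0)^+$. Then $\|\psi\|_6\le C\Lambda^{-1/2}$, and $\vartheta_i\le C(\kappa_0+\psi)$ implies that $S\le C(\Lambda L+\psi^5)$. By \eqref{3.S},
$$
  Y\le C\Lambda L\int_\Omega S^{6/5}+C\int_\Omega\psi^4S^{7/5}
  \le C\Lambda^2\mathcal{F}+C\Lambda^{-2}(\mathcal{F}+A).
$$
We insert this into Lemma \ref{lem.A} and fix $\Lambda$ so large that the term with $A$ is absorbed.
\end{proof}

After integration in time, Lemma \ref{lem.crit} bounds $(m_i^k)^{1/2}\na V^k$ in $L^2(\Omega_T)$. By \eqref{2.conv}, the weak limit is $\sqrt{u_i}\na V$. Since $\sqrt{1+u_i}\in L^\infty(0,T;L^{2\alpha_i}(\Omega))$, H\"older's inequality gives the stated bounds for $u_i\na V$ and $\na u_i^{\alpha_i}=J_i-z_iu_i\na V$. Under \eqref{1.QF}, the solution is dissipative, so that $|\na u_i^{\alpha_i}|^2/u_i\in L^1(\Omega_T)$. This means that $u_i^{\alpha_i-1/2}\in L^2(0,T;H^1(\Omega))$ and proves part (a).

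\subsection{Exponents $1\le\alpha<6/5$}

The initial datum is a sum of thin layers at the contact. Choose $p>5$ such that
$$
  p(\alpha-1)<1, \quad \beta:=2p(\alpha-1)-\frac{17-p}{6}>0.
$$
For $\alpha=1$, any $p>17$ will do. For $\alpha>1$, take $p$ slightly below $1/(\alpha-1)>5$; at this value, $\beta=(p-5)/6$. Next, choose $\eta>0$ and $q>\alpha$ with $(p+\eta)(q-1)<1$. For $\eps=2^{-j}$, $j\ge1$, let $R=\eps^{(3+p)/4}$ and $l=\eps^{\eta-2}R^2\le R$. Let $w_j$ be the uniform density of mass $\eps$ on $(\frac12,\frac12+R)^2\times(0,l)$. By the Poincar\'e inequality in $x_3$,
$$
  \|w_j\|_*\le l\|w_j\|_2=\eps^{\eta/2}, \quad\mbox{while}\quad \|w_j\|_q^q=\eps^{1-(p+\eta)(q-1)}.
$$
Hence $u^I=\sum_jw_j$ satisfies (H3).

Let $u$ be any weak solution, and let $j$ be large. The constants below may depend on $u$ but not on $j$. Take a cutoff $0\le\zeta\le1$, supported in the ball of radius $4R$ about $(\frac12,\frac12,0)$, with $\zeta=1$ on the support of $w_j$ and $|\na\zeta|\le C/R$. The function $M(t)=\int_\Omega(1+u(t))\zeta^2$ satisfies $M(0)\ge\eps$ and
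$$
  |M'|\le CR^{-1}M^{1/2}\big\|J/\sqrt{1+u}\big\|_2.
$$
Thus $M(t)^{1/2}\ge\eps^{1/2}-Ct^{1/2}/R$. Since $R^3=o(\eps)$, we have $\int_\Omega u(t)\zeta^2\ge\eps/2$ for a.e.\ $t<t_j:=c\eps R^2$.

Set $l'=\Lambda R^2/\eps^2$ for a fixed $\Lambda$, so that $l'\le R$ for large $j$. The Poisson equation and the bound $\|\na V(t)\|_2\le C$ give
$$
  \int_\Omega u(t)\zeta^2\Big(1\wedge\frac{x_3}{l'}\Big)\le\frac{CR}{\sqrt{l'}}=\frac{C\eps}{\sqrt\Lambda}.
$$
For large $\Lambda$, a mass of at least $\eps/4$ therefore lies in $\{\zeta>0,\,x_3<l'\}$, a set of measure at most $C\eps^{1+p}$. H\"older's inequality shows that $\int_\Omega u(t)^{6\alpha-3}\ge c\eps^{1-p(6\alpha-4)}$, and
$$
  \int_0^{t_j}\|u^{\alpha-1/2}\|_6^2\ge c\eps^{(5+p)/2}\eps^{(1-p(6\alpha-4))/3}=c\eps^{-\beta}\to\infty
  \quad\mbox{as }j\to\infty.
$$
Part (b) follows from the embedding $H^1(\Omega)\hookrightarrow L^6(\Omega)$.

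\section{Nonexistence of solutions}\label{sec.non}

We turn to Theorem \ref{thm.non}. Let $0<\alpha<1$. We use two configurations, each with an auxiliary exponent $\theta\in(\alpha,1)$.
\begin{itemize}
\item[(A)] If $\alpha<2/3$, let $\alpha<\theta<\min\{2\alpha,2/3\}$ and
$$
  \Omega=(0,1)^3, \quad \Gamma=\pa\Omega, \quad \bar V=x_1+x_2+x_3.
$$
\item[(B)] If $\alpha\ge2/3$, fix $\theta\in(\alpha,1)$ and $\sigma\ge1/(1-\theta)$. Set $r(x_1)=(1-x_1^2)^+$, $\varrho=r^\sigma/4$, $\Omega=(-2,2)^2\times(0,2)$, and
$$
  \Gamma=\{|x_1|\le1,\ |x_2|\le\varrho(x_1),\ x_3=0\}, \quad \bar V=\sin(\pi x_1/4).
$$
\end{itemize}
In both cases, the potential generated by $u$ is $V=\bar V+W$ with $W=G(u+\Delta\bar V)$; in case (B) we use that $\na\bar V\cdot\nu=0$ on $\pa\Omega$. We set $b=2/(2-\theta)\in(1,2)$.

A function $0\le u\in L^1(\Omega)$ is called a {\em slow state} if $\|u\|_*<\infty$, $(u\wedge L)^\alpha\in H^1(\Omega)$ for all $L>0$, and
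$$
  \int_\Omega\frac{|J|^2}{u}\le1, \quad\mbox{where }J=\na u^\alpha+u\na V.
$$
Here $\na u^\alpha$ is defined a.e.\ through the truncations. Our goal is the following bound.

\begin{lemma}[Mass of slow states]\label{lem.mass}
There exists $C_0>0$ such that $\|u\|_1\le C_0(1+\|u\|_*)$ for every slow state $u$.
\end{lemma}

\subsection{Regularization}

Lemma \ref{lem.mass} will follow from a balance of forces, for which a slow state may be too singular. We regularize it by lowering its quasi-Fermi potential $h'(u)+V$ by a constant. This operation does not increase the density or the dissipation.

\begin{lemma}\label{lem.shift}
Every slow state $u$ is the $L^1(\Omega)$ limit of slow states $\widetilde u\le u$ whose potentials $\widetilde V$ satisfy $\widetilde u^{1+\alpha}+\widetilde u|\na\widetilde V|^2\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
For $s,\tau\ge0$, let
$$
  \Psi(s,\tau)=s\Big(1+\frac{1-\alpha}{\alpha}\tau s^{1-\alpha}\Big)^{-1/(1-\alpha)},
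$$
so that $h'(\Psi(s,\tau))=h'(s)-\tau$ for $s>0$. Fix $\eps>0$. The map $Z\mapsto G(u-\Psi(u,(\eps-Z)^+))$ sends $L^2(\Omega)$ into a bounded subset of $\HG$, and it is continuous in $L^2(\Omega)$ by dominated convergence. By Schauder's theorem, it has a fixed point $Z\ge0$. The test function $(Z-\eps)^+$ shows that $Z\le\eps$. Set $\widetilde u=\Psi(u,\eps-Z)$. Its potential is $\widetilde V=V-Z$, and $\Psi(u,\eps)\le\widetilde u\le u$. In particular, $\widetilde u\to u$ in $L^1(\Omega)$ as $\eps\to0$.

Let $\widetilde u_n=\Psi(u\wedge n,\eps-Z)$. Since $\Psi^\alpha$ is a $C^1$ function of $(s^\alpha,\tau)$, the chain rule gives
$$
  \na\widetilde u_n^\alpha=\frac{\widetilde u_n}{u}1_{\{u<n\}}\na u^\alpha+\widetilde u_n\na Z, \quad
  |\na(\widetilde u_n\wedge L)^\alpha|\le C_L\Big(\frac{|\na u^\alpha|}{1+u}+|\na Z|\Big).
$$
The last expression is in $L^2(\Omega)$, because $|\na u^\alpha|/(1+u)\le|J|/\sqrt u+|\na V|$. Letting $n\to\infty$, we find that $(\widetilde u\wedge L)^\alpha\in H^1(\Omega)$ and that the flux of $\widetilde u$ is $\widetilde J=(\widetilde u/u)J$. Hence $\widetilde u$ is a slow state.

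On $\{Z\le\eps/2\}$, we have $\widetilde u\le L_0:=\sup_s\Psi(s,\eps/2)<\infty$. The function $g=((\widetilde u\wedge L)^\alpha-L_0^\alpha)^+$ is thus bounded by a multiple of $Z$ and belongs to $\HG$. Using it in the Poisson equation, we obtain
$$
  \int_\Omega\widetilde ug
  =\int_{\{L_0<\widetilde u<L\}}\big(\widetilde J\cdot\na\widetilde V-\widetilde u|\na\widetilde V|^2\big)
  \le\frac12-\frac12\int_{\{L_0<\widetilde u<L\}}\widetilde u|\na\widetilde V|^2.
$$
The claim follows as $L\to\infty$.
\end{proof}

As $\|\widetilde u\|_*\le\|u\|_*$, it is enough to prove Lemma \ref{lem.mass} for slow states with
\begin{equation}\label{4.reg}
  u^{1+\alpha}+u|\na V|^2+|\na u^\alpha|^2/u\in L^1(\Omega).
\end{equation}
We assume this from now on. All constants are independent of $u$, and in particular of the size of the integrals in \eqref{4.reg}. The next estimate, of Keller--Osserman type, confines the large values of $u$ to a layer along $\Gamma$.

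\begin{lemma}\label{lem.KO}
Let $E=\{u\ge\delta^{-b}\}$. Then $\int_E(u^{1+\alpha}+u|\na V|^2)\le C$.
\end{lemma}

\begin{proof}
Let $b_0=2/(2-\alpha)<b$, and fix $n\ge2$ such that $bn-2\ge b_0(n+2\alpha-1)$. Set $\tau=(1\wedge\delta^bu)^n$ and $g=\tau u^\alpha$. Then $\na g=\na u^\alpha$ on $E$ and
$$
  \na g=\Big(1+\frac n\alpha\Big)\tau\na u^\alpha+bn\tau u^\alpha\frac{\na\delta}{\delta}
  \quad\mbox{on }\Omega\setminus E.
$$
We may use $g$ in the Poisson equation. Indeed, replacing $u$ by $u\wedge L$ gives a function $g_L\in H^1(\Omega)$ with $0\le g_L\le C_L\delta$, so $g_L\in\HG$. Because $\tau/\delta\le u^{1/b}$ and $\alpha+1/b<1+\alpha/2$, we have $|\na g_L|\le C(|\na u^\alpha|+1+u^{1+\alpha/2})$. The product of this bound with $|\na V|$ is integrable by \eqref{4.reg}, and we can let $L\to\infty$.

Inserting $\na u^\alpha=J-u\na V$ and applying Young's inequality, we get
$$
  \int_\Omega\tau u^{1+\alpha}+\frac12\int_\Omega\tau u|\na V|^2
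  \le C+C_2\int_\Omega\tau u^{2\alpha-1}\delta^{-2}.
$$
Where $u^{2-\alpha}\delta^2\ge2C_2$, the last term is absorbed by the first one. Elsewhere, $u\le C\delta^{-b_0}$, and $\tau u^{2\alpha-1}\delta^{-2}\le\delta^{bn-2}u^{n+2\alpha-1}\le C$ by the choice of $n$.
\end{proof}

\subsection{Balance of forces}

Let $X$ be a smooth vector field on $\overline\Omega$ whose flow preserves $\Omega$ and $\Gamma$. Since $u^\alpha\in W^{1,1}(\Omega)$ and $X\cdot\nu=0$,
\begin{equation}\label{4.vir}
  \int_\Omega uX\cdot\na\bar V=\int_\Omega J\cdot X+\int_\Omega u^\alpha\diver X-\int_\Omega uX\cdot\na W.
\end{equation}
With $M=\|u\|_1$, the first term on the right is at most $\|X\|_\infty M^{1/2}$. For the last one, we use the Pohozaev-type identity
\begin{equation}\label{4.poh}
  \int_\Omega X\cdot(g\na G\widetilde g+\widetilde g\na Gg)=B(Gg,G\widetilde g)
  \quad\mbox{for }g,\widetilde g\in L^2(\Omega),
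\end{equation}
where $B(U,\widetilde U)=\int_\Omega\na U\cdot(\na X+\na X^T-(\diver X)I)\na\widetilde U$. To verify it, note that $Gg$ minimizes $\int_\Omega(\frac12|\na U|^2-gU)$ over $\HG$, and that composition with the flow of $X$ preserves $\HG$. Differentiating along the flow gives \eqref{4.poh} for $g=\widetilde g$, and the general case follows by polarization.

\begin{proof}[Proof of Lemma \ref{lem.mass} in case (A)]
Let $\xi_i=x_i(1-x_i)$ and $X=\xi/(|\xi|^2+\eta)^{1/2}$ with $\eta>0$. Then $|X|\le1$, $|\na X|\le C/|\xi|$, and $X\cdot\na\bar V\ge|X|\to1$ as $\eta\to0$. Moreover, $|\xi|$ is comparable to the distance from the vertices of the cube. As $1/(1-\alpha)<3$, H\"older's inequality gives $\int_\Omega u^\alpha|\diver X|\le CM^\alpha$.

For $\eps>0$, let $E_\eps=\{u\ge(\delta+\eps)^{-b}\}$, $\widetilde g=u1_{E_\eps}$, $g=u-\widetilde g$, and $U=Gg$. Since $\delta$ is concave, a fixed multiple of $(\delta+\eps)^{2-b}-\eps^{2-b}$ is a supersolution for $-\Delta U=g$. Hence $0\le U\le C\delta(\delta+\eps)^{1-b}$. The interior gradient estimate on the ball $B_x$ of radius $\delta(x)/2$ about $x$ yields
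$$
  |\na U(x)|\le\frac{C}{\delta(x)}\sup_{B_x}U+C\delta(x)\sup_{B_x}g\le C(\delta(x)+\eps)^{1-b}.
$$
Two bounds follow. First, $|\na U|\le Cu^{\theta/2}\le C(1+u^\alpha)$ on $E_\eps$. Second, $\int_\Omega|\na U|^2/|\xi|^2\le C$, because $b<3/2$.

As $g$ and $\na U$ are bounded, \eqref{4.poh} extends to the present $\widetilde g$ by truncation. Applying it to $(g,g)$ and $(g,\widetilde g)$, we find that
$$
  \int_\Omega uX\cdot\na W=\int_{E_\eps}uX\cdot\na(W-U)+\frac12B(U,U)+B(U,G\widetilde g).
$$
Both $\|\na U\|_2$ and $\|\na G\widetilde g\|_2$ are at most $\|u\|_*$. Therefore
$$
  \Big|\int_\Omega uX\cdot\na W\Big|\le C\int_{E_\eps}(1+u^{1+\alpha}+u|\na V|^2)+C\|u\|_*.
$$
The sets $E_\eps$ decrease to $E$ as $\eps\to0$. By \eqref{4.reg} and Lemma \ref{lem.KO}, the limit of the integral is at most $C$. Letting $\eta\to0$ in \eqref{4.vir}, we conclude that $M\le C(1+M^{1/2}+M^\alpha+\|u\|_*)$.
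\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.mass} in case (B)]
Write $x'=(x_2,x_3)$, $e_1=(1,0,0)$, and
$$
  \omega(x)=|x-e_1|^{-1}+|x+e_1|^{-1}, \quad \mathcal{R}=\{x\in\Omega:|x'|<2\varrho(x_1)\}.
$$
On $\{|x'|<r(x_1)\}$, which contains $\mathcal{R}$, the weight $\omega$ is comparable to $1/r$. Let $\delta'(x)$ be the distance from $x'$ to the segment $[-\varrho(x_1),\varrho(x_1)]\times\{0\}$. This function is Lipschitz and vanishes on $\Gamma$, so $\delta'\le C\delta$. Outside $\mathcal{R}$, we have $\delta'\ge|x'|/2$.

{\em Step 1: Splitting the density.} Let $g=u1_{\mathcal{R}\setminus E}$ and $\widetilde g=u-g$. Then
\begin{equation}\label{4.split}
  (g\delta')^2\le Cg^{2-2/b}=Cg^\theta, \quad 0\le\widetilde g\le u1_E+C|x'|^{-b}.
\end{equation}
We claim that
\begin{equation}\label{4.bounds}
  \int_\Omega\omega g^\theta\le CM^\theta, \quad \int_\Omega\omega\widetilde g\le C, \quad
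  \|G\widetilde g\|_\infty\le C.
\end{equation}
The first bound is H\"older's inequality, since the cross sections of $\mathcal{R}$ have area at most $Cr^{2\sigma}$ and thus $\omega\in L^{1/(1-\theta)}(\mathcal{R})$. For the second one, we use $\|u1_E\|_{5/3}\le C$ (Lemma \ref{lem.KO}), $\omega\in L^{5/2}(\Omega)$, and $\omega|x'|^{-b}\in L^1(\Omega)$. For the third one, \eqref{1.stamp} bounds $G(u1_E)$ and $G1$. Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[1,\infty)$. The bounded nonnegative function $\Theta=(1-|x'|^{2-b})\zeta(|x'|)\in H^1(\Omega)$ satisfies $-\Delta\Theta\ge c|x'|^{-b}-C$ with homogeneous Neumann conditions in the weak sense. By comparison, $G\widetilde g\le G(u1_E)+C(\Theta+G1)\le C$.

{\em Step 2: Weighted electric energy.} If $w\in L^{5/3}(\Omega)$ and $U=Gw$, then
\begin{equation}\label{4.weight}
  \int_\Omega\omega|\na U|^2\le C\int_\Omega\omega|wU|<\infty.
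\end{equation}
To see this, test with $\omega_\eps U$, where $\omega_\eps=\sum_\pm(|x\pm e_1|^2+\eps)^{-1/2}$:
$$
  \int_\Omega\omega_\eps|\na U|^2=\int_\Omega\omega_\eps wU+\frac12\int_\Omega U^2\Delta\omega_\eps
  -\frac12\int_{\pa\Omega}U^2\na\omega_\eps\cdot\nu.
$$
We have $\Delta\omega_\eps\le0$. The normal derivative vanishes on $\{x_3=0\}$ and is uniformly bounded on the other faces. So the boundary term is at most $C\|\na U\|_2^2=C\int_\Omega wU$, and \eqref{4.weight} follows as $\eps\to0$.

For $w=\widetilde g+\Delta\bar V$, the right-hand side of \eqref{4.weight} is at most $C$ by \eqref{4.bounds}. For $w=g$, we use Hardy's inequality $\int U^2/\delta'^2\le C\int|\na_{x'}U|^2$ on each cross section of $\mathcal{R}$. By scaling, it suffices to check it on the half-disc of radius two, for functions vanishing on $[-1,1]\times\{0\}$. There it follows from the one-dimensional Hardy inequality above the segment, from Poincar\'e's inequality on the half-circles about its endpoints, and from Poincar\'e's inequality on the half-disc for the remaining part. Since $\omega$ is comparable to a function of $x_1$ on $\mathcal{R}$, \eqref{4.split} and \eqref{4.bounds} give
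$$
  \int_\Omega\omega gU\le\Big(\int_{\mathcal{R}}\omega\frac{U^2}{\delta'^2}\Big)^{1/2}
  \Big(\int_{\mathcal{R}}\omega(g\delta')^2\Big)^{1/2}
  \le CM^{\theta/2}\Big(\int_\Omega\omega|\na U|^2\Big)^{1/2}.
$$
We add the two contributions to $W$ and note that $u^\alpha\le1+\widetilde g+g^\theta$. This proves that
\begin{equation}\label{4.stress}
  \int_\Omega\omega\big(u^\alpha+|\na W|^2\big)\le C(1+M^\theta).
\end{equation}

{\em Step 3: Conclusion.} For $\eta>0$, define
$$
  X=\big(1-\zeta(r/\eta)\big)\,\zeta\big(|x'|/r\big)\Big(1,\ \frac{\sigma r'(x_1)}{r(x_1)}x'\Big)
  \quad\mbox{for }|x_1|<1,
$$
and $X=0$ otherwise. This field is smooth, and $x'/\varrho(x_1)$ is constant along its trajectories. Hence its flow preserves $\Omega$ and $\Gamma$. Uniformly in $\eta$, we have $|X|\le C$ and $|\na X|\le C\omega$. Furthermore, $X\cdot\na\bar V\ge0$ in $\Omega$, and $\lim_{\eta\to0}X\cdot\na\bar V\ge c$ on $\mathcal{R}$.

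Since $3-2\alpha\le1+\alpha$, \eqref{4.reg} shows that $\na u=\alpha^{-1}u^{3/2-\alpha}\na u^\alpha/\sqrt u$ is integrable. Thus $u_n=u\wedge n\to u$ in $W^{1,1}(\Omega)\cap L^{5/3}(\Omega)$, and $W_n=G(u_n+\Delta\bar V)\to W$ in $H^1(\Omega)\cap L^\infty(\Omega)$. In particular,
$$
  \int_\Omega u_nX\cdot\na(W_n-W)=-\int_\Omega(W_n-W)\diver(u_nX)\to0.
$$
Passing to the limit in \eqref{4.poh}, we obtain $\int_\Omega(u+\Delta\bar V)X\cdot\na W=\frac12B(W,W)$. By \eqref{4.stress}, the last two terms in \eqref{4.vir} are at most $C(1+M^\theta)$. Finally, $\int_{\mathcal{R}}u\ge M-C$ by \eqref{4.bounds}. The limit $\eta\to0$ gives $M\le C(1+M^{1/2}+M^\theta)$, so $M\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.non}}

In both configurations, $\Gamma$ contains a square in $\{x_3=0\}$. Given $M\ge1$, take $0\le u^I\in C_c^\infty(\Omega)$ of mass $M$, supported above this square in $\{x_3<l\}$, with $\|u^I\|_2\le CMl^{-1/2}$. Then $\|u^I\|_*\le l\|u^I\|_2\le1$ for small $l$. As $0\le h(s)\le C(1+s)$, we have $H(0)\le CM$.

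Suppose that $u$ is a dissipative weak solution on $(0,T)$. The test function $\phi=1$ shows that its mass is $M$, and so $H(t)\ge\frac12\|\na W(t)\|_2^2-CM$. Inequality \eqref{1.ei} implies that
$$
  \|u(t)\|_*\le C_3M^{1/2}\quad\mbox{for a.e.\ }t, \qquad
  \int_0^T\int_\Omega\frac{|J|^2}{u}\le C_3M,
$$
where $C_3$ is independent of $M$ and $T$. Fix $M$ so large that $M>C_0(1+C_3M^{1/2})$. By Lemma \ref{lem.mass}, $u(t)$ is not a slow state for a.e.\ $t$. Since it has all the other properties in the definition, $\int_\Omega|J(t)|^2/u(t)>1$ for a.e.\ $t$. Hence $T\le T^*:=C_3M$, which completes the proof.

\end{document}
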